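\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{lm}{Lemma}[section]
\newtheorem{hyp}{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\epsilon}
\renewcommand{\d}{{\rm d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{A short proof of the density of $C^{1,1}$ subsolutions\\ in discrete weak KAM theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernard and Zavidovique proved that locally $C^{1,1}$ subsolutions are dense among
continuous ones in discrete weak KAM theory, and that there are such subsolutions which are smooth
and strict away from the Aubry set. We give a short self-contained proof of these results
under the same hypothesis. It needs neither Lasry--Lions regularization nor De Rham's smoothing.
\end{abstract}

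\section{Introduction}

Let $M$ be a smooth connected Riemannian manifold, compact or not, and let
$c:M\times M\to\R$ be any function. A function $u:M\to\R$ is a \emph{subsolution} when
$$
u(y)-u(x)\leq c(x,y)\qquad\text{for all } x,y\in M.
$$
In terms of the Lax--Oleinik operators
$$
T^-u(y)=\inf_{x\in M}\big(u(x)+c(x,y)\big),\qquad
T^+u(x)=\sup_{y\in M}\big(u(y)-c(x,y)\big),
$$
this reads $u\leq T^-u$, or equivalently $T^+u\leq u$.
The search for regular subsolutions began in continuous time, with the $C^1$ subsolutions of
Fathi and Siconolfi \cite{FS} and the $C^{1,1}$ subsolutions of Bernard \cite{Be07}.
In discrete time, $C^{1,1}$ subsolutions were constructed by Zavidovique \cite{Za10}, and their
density was established by Bernard and Zavidovique \cite{BZ}. The purpose of this note is to
simplify the proofs of \cite{BZ}.

A function $f$ on a convex subset of $\R^n$ is \emph{$K$-semiconcave} if $f-K|\cdot|^2$ is concave,
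and \emph{$K$-semiconvex} if $f+K|\cdot|^2$ is convex. A function on $M$ is \emph{locally semiconcave}
if, in any chart, each point has a neighborhood on which it is $K$-semiconcave for some $K$.
As in \cite{BZ}, the only assumption on the cost is the following one. It holds for instance when
$M$ is compact and $c$ is $C^2$.

\begin{hyp}\label{hyp}\rm
The functions $T^-u$ and $-T^+u$ are locally semiconcave whenever $u$ is a subsolution.
\end{hyp}

The main theorem of \cite{BZ} is the density of locally $C^{1,1}$ subsolutions for the strong
(Whitney) topology:

\begin{Th}\label{dense}
Assume Hypothesis \ref{hyp}. Let $u$ be a continuous subsolution and let $\e:M\to(0,\infty)$ be
continuous. There is a locally $C^{1,1}$ subsolution $v$ such that $|v-u|<\e$ and
$T^+T^-u\leq v\leq T^-u$.
\end{Th}

As noted in \cite{BZ}, this statement contains Ilmanen's lemma \cite{Il}: a locally $C^{1,1}$ function
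can be inserted between $g$ and $f$ as soon as $g\leq f$ and both $f$ and $-g$ are locally semiconcave.
We therefore prove that lemma rather than quote it.

The proof in \cite{BZ} composes inf- and sup-convolutions, with parameters adjusted chart by chart.
It draws on \cite{Be10} for their semigroup law, their relation to Legendre duality, their effect
on semiconcavity, and their uniform convergence. In the compact case, Zavidovique
\cite[Remark 2.4.17]{Za23} deduces density from a version of Ilmanen's lemma which includes
approximation. Such a version is proved in \cite[Theorem 4]{Be10}, by the same convolutions.
These proofs rest on an operator that regularizes and approximates at once.

Our starting point is that the two tasks never have to be carried out at the same place.
The subsolution $u$ lies between a locally semiconvex function $g$ and a locally semiconcave function $f$,
and every function between them is a subsolution.
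Near a point where $g<f$, a \emph{constant} is a good enough approximation of $u$.
Near a point where $g=f$, \emph{every} inserted function is close to $u$.
So there is no approximating operator, no convergence estimate and no parameter to adjust.
What is left is bare insertion in $\R^n$, which a maximality argument settles in a few lines.

The same scheme gives the other main results of \cite{BZ}. A subsolution $u$ is \emph{free} at $x$ if
$T^+u(x)<u(x)<T^-u(x)$, and \emph{strict} at $(x,y)$ if $u(y)-u(x)<c(x,y)$. Put
$$
\A_u=\{x\in M:\ T^+u(x)=u(x)=T^-u(x)\}.
$$
The Aubry set $\A$ is the intersection of the sets $\A_u$ over all subsolutions, and
$\overline\A\subset M\times M$ is the set of pairs at which no subsolution is strict.

\begin{Th}\label{free}
Assume Hypothesis \ref{hyp}, and let $u$ be a subsolution, possibly discontinuous.
There is a locally $C^{1,1}$ subsolution $v$ which is
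\begin{itemize}
\item equal to $u$ on $\A_u$,
\item smooth and free on $M\setminus\A_u$,
\item strict wherever $u$ is strict.
\end{itemize}
If $u$ and $\e:M\to(0,\infty)$ are continuous, one can also require $|v-u|<\e$.
\end{Th}

\begin{Th}\label{aubry}
Assume Hypothesis \ref{hyp}. If there is a subsolution, then there is a locally $C^{1,1}$ one which is
smooth and free on $M\setminus\A$, and strict at every pair not in $\overline\A$.
\end{Th}

Theorem \ref{free} contains Theorems 3 and 7 of \cite{BZ}, and Theorem \ref{aubry} is Theorem 4 there
(in the numbering of the arXiv version). The original proofs go through a leverage function,
two perturbations of the cost, and an appendix on De Rham's regularization. Here these are replaced by
the choice of a better pair $(g,f)$ and by one integral.

Several ingredients are known, and our contribution is the way they are put together.
The reduction to an insertion problem comes from \cite{Za10}, where the idea is credited to Cardaliaguet,
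and the functions of Lemma \ref{pairs} appear in \cite{BZ}.
The function inserted in Theorem \ref{unif} is, up to a quadratic term, a convex envelope, as in Fathi and
Zavidovique \cite{FZ}; other proofs of its regularity are in \cite{KK,Be10,ALM}.
The comparison with averaged translates by which we obtain this regularity is not ours.
It is classical for obstacle problems (see \cite{Si}) and, as far as we recall, it is how
Kry\v{s}tof \cite{Kr} extends Ilmanen's lemma to general moduli.
Lemma \ref{cut} is in \cite{Be10}, with a longer proof.
Gluing constants by a partition of unity is familiar from selection theory \cite{Mi}.
In Section \ref{sfree}, the narrowing of the pair $(g,f)$ by a smooth function is taken from \cite{FZ},
and mollifiers of variable radius are a classical tool, developed by Burenkov (see \cite{HPR}).
The convex series of Section \ref{saubry} is used as in \cite{FS,BZ}.
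No result of these papers is assumed below.

\section{Preliminaries}

Hypothesis \ref{hyp} is in force from now on. Call $(g,f)$ an \emph{admissible pair} if
$f$ and $-g$ are locally semiconcave and
$$
f(y)-g(x)\leq c(x,y)\qquad\text{for all } x,y\in M.
$$
In that case every function $v$ with $g\leq v\leq f$ is a subsolution, because
\begin{equation}\label{between}
v(y)-v(x)\leq f(y)-g(x)\leq c(x,y).
\end{equation}

\begin{lm}\label{pairs}
Given a subsolution $u$, set
$$
f_1=T^-u,\quad g_1=T^+f_1,\qquad g_2=T^+u,\quad f_2=T^-g_2 .
$$
The pairs $(g_1,f_1)$ and $(g_2,f_2)$ are admissible, and
$g_2\leq g_1\leq u\leq f_2\leq f_1$.
\end{lm}

\begin{proof}
We have $g_2\leq u\leq f_1$ and, for all $x$ and $y$,
$$
f_1(y)-c(x,y)\leq u(x)\leq f_1(x),\qquad g_2(y)\leq u(y)\leq g_2(x)+c(x,y).
$$
Hence $f_1$ and $g_2$ are subsolutions, $g_1\leq u$, and $u\leq f_2$.
The inequalities $g_2\leq g_1$ and $f_2\leq f_1$ hold because $T^\pm$ preserve order.
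Hypothesis \ref{hyp}, applied to $u$, $f_1$ and $g_2$, gives the required semiconcavity.
Finally, $f_i(y)-g_i(x)\leq c(x,y)$ by the definitions of $g_1$ and $f_2$.
\end{proof}

\section{The uniform case on $\R^n$}

\begin{Th}\label{unif}
Let $g\leq f$ be functions on $\R^n$, with $g$ $K$-semiconvex and $f$ $K$-semiconcave.
There is a $C^1$ function $h$ such that $g\leq h\leq f$ and $\d h$ is $2K$-Lipschitz.
\end{Th}

\begin{proof}
Let $h$ be the supremum of all $K$-semiconvex functions lying below $f$.
Then $g\leq h\leq f$, and $h$ is $K$-semiconvex, hence locally Lipschitz. For $z\in\R^n$, write
$$
A_zw(x)=\frac{w(x+z)+w(x-z)}{2}-K|z|^2 .
$$
A continuous function $w$ is $K$-semiconcave if and only if $A_zw\leq w$ for all $z$, since this
is the midpoint concavity of $w-K|\cdot|^2$. Now $A_zh$ is $K$-semiconvex, and
$$
A_zh\leq A_zf\leq f .
$$
The definition of $h$ forces $A_zh\leq h$. So $h$ is also $K$-semiconcave.

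The mollifications of $h$ are again $K$-semiconvex and $K$-semiconcave, so their Hessians have
norm at most $2K$. Their differentials are thus $2K$-Lipschitz, and they are uniformly bounded on compact
sets. By Ascoli's theorem, $h$ is $C^1$ and $\d h$ is $2K$-Lipschitz.
\end{proof}

\section{The general case}\label{sgen}

We reach the uniform case with a cutoff function.

\begin{lm}\label{cut}
Let $f$ be $K$-semiconcave on an open ball $B\subset\R^n$, and let $\chi\geq0$ be smooth with compact
support in $B$. Then $\chi f$, extended by zero, is $K'$-semiconcave on $\R^n$ for some $K'$.
\end{lm}

\begin{proof}
For $b$ in the support of $\chi$, take an affine function $\ell_b$ such that $f\leq\ell_b+K|\cdot|^2$
on $B$, with equality at $b$. The coefficients of $\ell_b$ are bounded independently of $b$, because
concave functions are locally Lipschitz. So
$\chi f=\inf_b\chi\cdot(\ell_b+K|\cdot|^2)$
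is an infimum of smooth functions on $\R^n$ with uniformly bounded Hessians.
\end{proof}

Theorem \ref{dense} follows from \eqref{between} and the next statement, applied to the pair
$(g_1,f_1)=(T^+T^-u,T^-u)$ of Lemma \ref{pairs}.

\begin{Th}\label{insert}
Let $g\leq u\leq f$ be functions on $M$, with $f$ and $-g$ locally semiconcave and $u$ continuous.
For every continuous $\e:M\to(0,\infty)$, there is a locally $C^{1,1}$ function $v$ such that
\begin{equation}\label{goal}
g\leq v\leq f\qquad\text{and}\qquad |v-u|<\e .
\end{equation}
\end{Th}

\begin{proof}
We first find, for each $a\in M$, a locally $C^{1,1}$ function $v_a$ satisfying \eqref{goal} on an
open neighborhood $U_a$ of $a$.

If $g(a)<f(a)$, let $v_a$ be a constant in $(g(a),f(a))$ at distance less than $\e(a)$ from $u(a)$.
By continuity, $g<v_a<f$ and $|v_a-u|<\e$ near $a$.

If $g(a)=f(a)$, work in a coordinate ball around $a$ on which $f$ and $-g$ are $K$-semiconcave.
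Take $\chi$ as in Lemma \ref{cut}, equal to $1$ near $a$.
Theorem \ref{unif} provides $v_a$ between $\chi g$ and $\chi f$.
Near $a$ we then have $g\leq v_a\leq f$, and also $|v_a-u|\leq f-g<\e$.

Now let $(\theta_a)$ be a smooth, locally finite partition of unity subordinate to $(U_a)$.
The function $v=\sum_a\theta_av_a$ is locally $C^{1,1}$. It satisfies \eqref{goal}, because at each point
these conditions define an interval.
\end{proof}

The proof of Theorem \ref{dense} is complete.

\section{Proof of Theorem \ref{free}}\label{sfree}

We begin by improving the inserted function.

\begin{lm}\label{smooth}
In Theorem \ref{insert}, one can require in addition that, on the open set $\Omega=\{g<f\}$,
the function $v$ is smooth and satisfies $g<v<f$.
\end{lm}

\begin{proof}
These two properties pass from the functions $v_a$ to $\sum_a\theta_av_a$, and the constants $v_a$
already have them. So we only need a better choice of $v_a$ when $g(a)=f(a)$.
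Let $G=\chi g$ and $F=\chi f$ be the compactly supported functions on $\R^n$ used in that case.

Choose a smooth function $r$ with $0\leq 4r\leq F-G$ and $\{r>0\}=\{G<F\}$. For instance, take
$r=\sum_{j\geq1}\beta_j$, where the $\beta_j\geq0$ are smooth and compactly supported in $\{G<F\}$,
the sets $\{\beta_j>0\}$ cover $\{G<F\}$, and the $\beta_j$ are scaled so that
$\|\beta_j\|_{C^j}\leq2^{-j}$ and $4\beta_j\leq2^{-j}(F-G)$.
Since $r$ has bounded Hessian, Theorem \ref{unif} gives a function $h$ with Lipschitz differential such that
$$
G+2r\leq h\leq F-2r .
$$
It has compact support, so it is $L$-Lipschitz for some $L>0$. Take a smooth probability density
$\rho$ supported in $\{|z|\leq1/L\}$, and set
$$
v_a(x)=\int_{\R^n}h\big(x+r(x)z\big)\rho(z)\,\d z .
$$
The differentials of the functions $x\mapsto h(x+r(x)z)$ are bounded and Lipschitz, uniformly for
$|z|\leq 1/L$. Hence $v_a$ is $C^{1,1}$. It is smooth on $\{r>0\}$, where
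$$
v_a(x)=r(x)^{-n}\int_{\R^n}h(y)\,\rho\Big(\frac{y-x}{r(x)}\Big)\,\d y .
$$
Finally $|v_a-h|\leq r$, so that $G+r\leq v_a\leq F-r$. Near $a$ we have $G=g$ and $F=f$, and
$v_a$ has all the required properties there.
\end{proof}

Now let $u$ be a subsolution. With the notation of Lemma \ref{pairs}, put
$$
g=\frac{g_1+g_2}{2},\qquad f=\frac{f_1+f_2}{2}.
$$
This pair is admissible and $g\leq u\leq f$. Since $g_2\leq g_1\leq u\leq f_2\leq f_1$, we have
$g(x)=f(x)$ exactly when $g_2(x)=u(x)=f_1(x)$. In other words, $\Omega=M\setminus\A_u$.

Let $v$ be given by Lemma \ref{smooth}. If $u$ is not continuous, we apply that lemma with $(f+g)/2$
in place of $u$ and with $\e=1$. The function $v$ is a locally $C^{1,1}$ subsolution, equal to $u$ on $\A_u$
and smooth elsewhere, and $|v-u|<\e$ in the continuous case. Admissibility gives
$$
T^+v\leq T^+f\leq g,\qquad T^-v\geq T^-g\geq f ,
$$
so $v$ is free on $\Omega$. Lastly, suppose that $v$ is not strict at $(x,y)$. Equality in
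\eqref{between} forces $v(x)=g(x)$ and $v(y)=f(y)$. Hence $x$ and $y$ lie in $\A_u$, where $u=v$,
and $u$ is not strict at $(x,y)$ either. \qed

\section{Proof of Theorem \ref{aubry}}\label{saubry}

By Theorem \ref{free}, it suffices to find a subsolution $u$ which is free off $\A$ and strict off
$\overline\A$. The same theorem shows that continuous subsolutions exist, that each $x\notin\A$ is a point
where one of them is free, and that each $(x,y)\notin\overline\A$ is a pair where one of them is strict.

Consider the triples $(T^+w,w,T^-w)$, where $w$ is a continuous subsolution. They form a subset of
$C^0(M,\R^3)$, which is separable and metrizable for the compact-open topology. Choose $(w_k)_{k\geq1}$ whose
triples are dense in this subset. To be free at a given point, or strict at a given pair, is an open condition
on the triple. Thus some $w_k$ is free at any given $x\notin\A$, and some $w_k$ is strict at any given
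$(x,y)\notin\overline\A$.

Write $M$ as an increasing union of nonempty compact sets $M_k$. Let $t_k>0$ be proportional to
$2^{-k}/(1+\max_{M_k}|w_k|)$, with $\sum t_k=1$. The series $u=\sum t_kw_k$ converges at every point and,
for every $k$,
$$
c(x,y)-u(y)+u(x)\geq t_k\big(c(x,y)-w_k(y)+w_k(x)\big)\geq0 .
$$
So $u$ is a subsolution, strict wherever some $w_k$ is. Taking the infimum in $x$, or in $y$, gives
$$
T^-u-u\geq t_k(T^-w_k-w_k),\qquad u-T^+u\geq t_k(w_k-T^+w_k),
$$
so $u$ is also free wherever some $w_k$ is. \qed

\end{document}
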